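\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[top=25mm,bottom=25mm,left=27mm,right=27mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Sel}{\operatorname{Sel}}
\numberwithin{equation}{section}

\begin{document}
\title[Diophantine stability in $\ell$-adic Lie extensions]{Diophantine stability for elliptic curves in $\ell$-adic Lie extensions}
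\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/\Q$ be an elliptic curve without complex multiplication, of arbitrary rank. We prove that for all primes $\ell$ in a set of density one, every finite dimensional Lie algebra over $\Q_\ell$ is the Lie algebra of an $\ell$-adic Lie extension $F$ of a number field $K$, unramified outside $\ell$, with
\[
E(F)=E(\Q(i)).
\]
The corank of the $\ell^\infty$-Selmer group is also constant along the tower. The group $\Gal(F/K)$ can be any finitely generated pro-$\ell$ group that is powerful or nilpotent, for instance $\Z_\ell^d$. A single field $K$ serves for all powerful groups $\Gamma$ with $d$ generators, and the stable $\Gamma$-extensions of $K$ have positive Haar measure. Nothing is assumed about Selmer groups, Tate--Shafarevich groups or $\ell$-adic heights.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
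An elliptic curve $E$ over a number field $k$ is \emph{diophantine stable} in an algebraic extension $F/k$ if $E(F)=E(k)$. Mazur and Rubin \cite{MR} produced many stable cyclic extensions of degree $\ell^n$. Smith \cite{Smith} proved density results for cyclic extensions of degree $\ell$, and Fischer and Nordentoft \cite{FN} treated finite abelian groups in analytic rank zero. Pathak and Ray \cite{PR} realized every finite $\ell$-group by extensions of $\Q$ in which the rank is stable, provided that the $\ell$-Selmer group of $E/\Q$ vanishes and the mod $\ell$ representation is surjective.

This article concerns infinite Galois groups, where the question goes back to Mazur \cite{Mazur}: over which towers is the Mordell--Weil group finitely generated? Mazur proved finite generation in a $\Z_\ell$-extension when the reduction at $\ell$ is ordinary and the $\ell^\infty$-Selmer group over the base is finite. Kato \cite{Kato} and Rohrlich \cite{Rohrlich} settled the cyclotomic tower for all $E/\Q$.

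Much less is known in $\ell$-adic Lie extensions of dimension $d\geq 2$. The rank can be unbounded \cite{DT}. The general upper bounds, due to Harris \cite{Harris} and refined in \cite{HL}, are conditional and permit growth of order $\ell^{n(d-1)}$ in the $n$-th layer. Bounded rank is usually obtained by showing that a trivial Selmer group stays trivial in $\ell$-extensions, as in \cite{HM} and \cite{PR}. That argument says nothing about a curve of positive rank. For such a curve, the Selmer group modulo $\ell$ of every twist by a representation of a finite $\ell$-group contains the classes of rational points, and an infinite tower has infinitely many twists to be controlled.

There is a second difficulty. The constructions for finite groups steer the Selmer group by letting auxiliary primes ramify. In a $\Z_\ell^d$-extension, or more generally in a torsion-free nilpotent $\ell$-adic Lie extension, no prime away from $\ell$ can ramify.

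\subsection{Main results}
Fix a prime $\ell\geq 5$, an imaginary quadratic field $k$ of class number prime to $\ell$, and an elliptic curve $E/k$ such that:
\begin{enumerate}[label=(H\arabic*)]
\item the representation $\bar\rho:\op{G}_k\to \op{GL}_2(\F_\ell)$ on $E[\ell]$ is surjective;
\item at each $v\mid\ell$ the reduction $\widetilde E$ is good and ordinary, and $\ell\nmid\#\widetilde E(\F_v)$;
\item $\ell\nmid \op{ord}_v(j_E)$ at each place $v$ of multiplicative reduction.
\end{enumerate}
For a number field $K$, let $\cG_K$ be the Galois group of the maximal pro-$\ell$ extension of $K$ unramified outside $\ell$. A pro-$\ell$ group $\Gamma$ is \emph{powerful} if $[\Gamma,\Gamma]\subseteq\Gamma^\ell$, where $\Gamma^m$ is the closed subgroup generated by the $m$-th powers. Every compact $\ell$-adic Lie group has a finitely generated powerful open subgroup \cite[Chapter 8]{DDMS}.

\begin{theorem}\label{main}
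For every $d\geq1$ there is a finite extension $K/k$, with $\cG_K$ free pro-$\ell$ of some rank $n>d$, such that the following holds. For each powerful pro-$\ell$ group $\Gamma$ generated by $d$ elements, there is a surjection $\varphi:\cG_K\to\Gamma$ whose kernel has fixed field $F$ satisfying
\begin{enumerate}[label=(\roman*)]
\item $E(F)=E(k)$;
\item $\op{corank}\Sel_{\ell^\infty}(E/L)=\op{corank}\Sel_{\ell^\infty}(E/k)$ for every number field $L$ with $k\subseteq L\subseteq F$.
\end{enumerate}
Every homomorphism $\varphi':\cG_K\to\Gamma$ congruent to $\varphi$ modulo $\Gamma^{\ell^2}$ has the same properties.
\end{theorem}

Thus stability of the whole tower is guaranteed by one finite layer. The space $\op{Hom}(\cG_K,\Gamma)$ is a product of $n$ copies of $\Gamma$, and the homomorphisms $\varphi'$ form an open subset of Haar measure at least $\ell^{-2dn}$. By (i) and (ii), if the $\ell$-primary part of the Tate--Shafarevich group is finite over $k$, then it is finite in every layer.

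\begin{corollary}\label{cor}
Let $E/\Q$ be an elliptic curve without complex multiplication. For all primes $\ell$ in a set of density one, there are Galois extensions $F$ of number fields $K\supset\Q(i)$, unramified outside $\ell$ and with $E(F)=E(\Q(i))$, such that $\Gal(F/K)$ is
\begin{enumerate}[label=(\roman*)]
\item a uniform pro-$\ell$ group with any prescribed finite dimensional Lie algebra over $\Q_\ell$, or
\item any prescribed finitely generated nilpotent pro-$\ell$ group.
\end{enumerate}
\end{corollary}

The base field must grow with $d$, since a field with a $\Z_\ell^d$-extension has degree at least $d$. Two limitations should be kept in mind. The towers are constructed, so we prove nothing about a tower fixed in advance, such as the cyclotomic one. Also, a general compact $\ell$-adic Lie group is realized only after passing to an open subgroup.

\subsection{Methodology}
The proof has three steps.

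First we prove a vanishing criterion for Artin twists (Proposition \ref{criterion}). It is phrased in terms of symmetric bilinear forms $B_i$ on the $\ell$-Selmer group, one for each auxiliary prime. These forms are versions of the height pairing of Mazur and Tate \cite{MT}, and we show that they can be prescribed at will. The auxiliary primes are \emph{silent} in the sense of \cite{MR}. The idea of using such primes to move a pairing on an unchanged Selmer group comes from Morgan's work \cite{Morgan} on the Cassels--Tate pairing, which builds on ideas of Smith.

Next we enlarge the $\ell$-Selmer group while keeping the rank fixed. When its dimension exceeds $d$, it carries $d+1$ forms of which every nontrivial linear combination is nondegenerate.

Finally we map the Galois group to the wreath product $\Gamma\wr\Z/\ell\Z$, sending the inertia groups of the auxiliary primes to subgroups of order $\ell$. One cyclic extension of degree $\ell$ then absorbs all the auxiliary ramification, and a $\Gamma$-extension unramified outside $\ell$ remains. The forms $B_i$ still govern this extension. For every irreducible Artin representation of $\Gamma$ that is nontrivial on $\Gamma^\ell$, the criterion reduces to the invertibility of $C^\ell-C$, where $C$ runs over a finite set of matrices over $\F_\ell$.

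The required homomorphisms exist because we work with $\ell$-rational fields \cite{MN}. Greenberg \cite{Greenberg} used these fields to realize $\ell$-adic Lie groups as Galois groups.

\subsection{Organization}
Section \ref{s2} contains the Galois theory and representation theory, and does not involve $E$. In Section \ref{s3} we prove the vanishing criterion and enlarge the Selmer group. Theorem \ref{main} and Corollary \ref{cor} are deduced in Section \ref{s4}.

\section{The inverse Galois problem for pro-$\ell$ groups}\label{s2}

\subsection{$\ell$-rational fields}
The results of this subsection are known \cite{MN}. We include the short proofs.

Let $K$ be a number field with $r_2(K)$ complex places, and let $Q$ be a finite set of primes not above $\ell$. Write $\cG_{K,Q}$ for the Galois group of the maximal pro-$\ell$ extension of $K$ unramified outside $\ell$ and $Q$. With $h^i=\dim H^i(\,\cdot\,,\F_\ell)$, the Euler characteristic formula \cite[Chapter X, \S7]{NSW} reads
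\begin{equation}\label{euler}
h^1(\cG_{K,Q})-h^2(\cG_{K,Q})=r_2(K)+1.
\end{equation}
The field $K$ is \emph{$\ell$-rational} if $\cG_K$ is free, that is, if $H_K:=\cG_K^{\op{ab}}/\ell$ has dimension $r_2(K)+1$. Our field $k$ is $\ell$-rational. Indeed, its class number is prime to $\ell$ and its completions above $\ell$ do not contain $\mu_\ell$, so $\cG_k^{\op{ab}}\simeq\Z_\ell^2$ by class field theory.

If $q$ is a prime of norm $Nq\equiv1\pmod \ell$, the maximal pro-$\ell$ quotient of $\op{G}_{K_q}$ is
\[
D_q=\langle\sigma_q,\tau_q\mid \sigma_q\tau_q\sigma_q^{-1}=\tau_q^{Nq}\rangle,
\]
where $\tau_q$ generates inertia. The group $H^2(D_q,\F_\ell)$ is one dimensional and is spanned by a cup product.

\begin{definition}
The set $Q$ is \emph{primitive} if $Nq\equiv 1\pmod\ell$ for all $q\in Q$ and the map $H^1(\cG_{K,Q},\F_\ell)\to\bigoplus_{q\in Q}H^1(D_q,\F_\ell)$ is surjective.
\end{definition}

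\begin{remark}\label{primitive}
Suppose that each $q\in Q$ carries a character $\op{G}_K\to\F_\ell$ ramified at $q$ and nowhere else, and that the Frobenius elements of the primes in $Q$ are linearly independent in $H_K$. Then $Q$ is primitive, since the characters of $H_K$ account for all unramified local classes.
\end{remark}

\begin{proposition}\label{free}
Let $K$ be $\ell$-rational and $Q$ primitive. Let $g_1,\dots,g_e\in\cG_{K,Q}$ complete the elements $\sigma_q,\tau_q$ to a basis of the Frattini quotient.
\begin{enumerate}[label=(\roman*)]
\item $\cG_{K,Q}$ is the free pro-$\ell$ product of the groups $D_q$ and the free pro-$\ell$ group on $g_1,\dots,g_e$.
\item The fixed field of any open subgroup of $\cG_{K,Q}$ is $\ell$-rational.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Pi$ be the free product. The map $\Pi\to\cG_{K,Q}$ is bijective on $H^1$. It is surjective on $H^2$, because $H^2(\Pi,\F_\ell)=\bigoplus_qH^2(D_q,\F_\ell)$ is spanned by cup products. Since $h^1(\cG_{K,Q})\leq r_2(K)+1+\#Q$, formula \eqref{euler} gives $h^2(\cG_{K,Q})\leq\#Q$. Hence the map is bijective on $H^2$, and so it is an isomorphism \cite[(1.6.15)]{NSW}.

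Let $U$ be an open subgroup with fixed field $L$. By the Kurosh subgroup theorem \cite[(4.2.1)]{NSW}, $U$ is the free product of a free group and of one decomposition group for each prime of $L$ above $Q$. The group $\cG_L$ is obtained by killing inertia in these factors. This turns each of them into $\Z_\ell$, so $\cG_L$ is free.
\end{proof}

\subsection{Absorbing the auxiliary ramification}\label{wreath}
Let $K_0$ be $\ell$-rational, let $Q=\{q_0,\dots,q_d\}$ be primitive, and put $\cG=\cG_{K_0,Q}$. Suppose we have characters $\chi_0,\dots,\chi_d:\cG\to\F_\ell$ such that $\chi_i$ is ramified at $q_i$ and trivial on $D_{q_j}$ for $j\neq i$. Normalize $\tau_i=\tau_{q_i}$ by $\chi_i(\tau_i)=1$. After multiplying by powers of the $\tau_i$, we may assume that every $\chi_i$ vanishes on the other generators $\sigma_{q_j}$ and $g_j$ of Proposition \ref{free}.

Let $\Gamma$ be a pro-$\ell$ group generated by $\gamma_1,\dots,\gamma_d$, and put $\gamma_0=1$. View $\Gamma\wr\Z/\ell\Z$ as a group of monomial matrices with entries in $\Gamma$, in a basis $e_0,\dots,e_{\ell-1}$. For $0\leq i\leq d$ define $t_i$ by
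\begin{equation}\label{ti}
t_ie_j=\gamma_i\,e_{j+1}\quad(0\leq j<\ell-1),\qquad t_ie_{\ell-1}=\gamma_i^{1-\ell}\,e_0.
\end{equation}
Then $t_i^\ell=1$, so $t_i^{Nq_i}=t_i$. By Proposition \ref{free}, there is a homomorphism
\[
\theta:\cG\longrightarrow\Gamma\wr\Z/\ell\Z
\]
that sends $\tau_i$ to $t_i$ and all the other generators to $1$.

Let $U$ be the kernel of $\chi_0+\dots+\chi_d$, and let $K$ be its fixed field. For $u\in U$ the matrix $\theta(u)$ is diagonal, and we define $\varphi(u)\in\Gamma$ by $\theta(u)e_0=\varphi(u)e_0$.

\begin{lemma}\label{unram}
The homomorphism $\varphi$ factors through a surjection $\cG_K\to\Gamma$.
\end{lemma}

\begin{proof}
It is surjective because $\varphi(\tau_0^{-1}\tau_i)=\gamma_i$. The inertia groups in $U$ above $q_i$ are generated by $\cG$-conjugates of $\tau_i^\ell$, and $\theta$ kills these.
\end{proof}

If $g\tau_0^j=\tau_0^{j'}u$ with $0\leq j,j'<\ell$ and $u\in U$, then $\theta(g)e_j=\varphi(u)e_{j'}$. So for a representation $\rho$ of $\Gamma$ on $Y$, the action of $\cG$ on $\bigoplus_jYe_j$ through $\theta$ is $\op{Ind}_U^\cG(\rho\circ\varphi)$.

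\subsection{Representations of powerful groups}
From now on $\Gamma$ is powerful. We write $\cO$ for the ring of integers of a sufficiently large finite extension of $\Q_\ell$, with maximal ideal $\fm$ and residue field $\kappa$.

\begin{lemma}\label{lattice}
Let $\rho\neq1$ be an absolutely irreducible representation of $\Gamma$ on $Y$, with finite image of exponent $\ell^m$. Let $\zeta$ be a primitive $\ell^m$-th root of unity, and set
\[
\pi=\zeta-1,\qquad y_i=(\rho(\gamma_i)-1)/\pi.
\]
There are an $\cO$-lattice $\Lambda_0\subset Y$ stable under all the $y_i$ and a nonzero vector $(\xi_1,\dots,\xi_d)\in\F_\ell^d$ such that the operators $y_i-\xi_i$ on $\Lambda_0/\fm\Lambda_0$ commute and are nilpotent.
\end{lemma}

\begin{proof}
The group $P=\rho(\Gamma)$ is powerful. By \cite[Theorem 2.7]{DDMS}, the nontrivial subgroup $P^{\ell^{m-1}}$ is central and is generated by the elements $\rho(\gamma_i)^{\ell^{m-1}}$. By Schur's lemma these are scalars $\zeta^{\xi_i\ell^{m-1}}$, where the $\xi_i\in\F_\ell$ are not all zero. Each eigenvalue of $\rho(\gamma_i)$ is therefore $\zeta^a$ with $a\equiv\xi_i\pmod\ell$. Hence the eigenvalues of $y_i$ lie in $\cO$ and reduce to $\xi_i$. In particular, the $\cO$-span $\cA$ of the ordered monomials $y_1^{n_1}\cdots y_d^{n_d}$ is a finitely generated $\cO$-module.

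We claim that $\cA$ is a ring. Put $b_i=\rho(\gamma_i)-1$. Let $\cI^\nu$ be the $\cO$-span of the elements $\pi^ab_{i_1}\cdots b_{i_n}$ with $a\geq 0$ and $a+n\geq\nu$. This filtration is multiplicative. It tends to zero because the augmentation ideal of $\F_\ell[P]$ is nilpotent.

For $g\in P$ we have $g-1\in\cI^1$, and hence $g^\ell-1\in\cI^3$, since $\ell\in\pi^2\cO$. As $[P,P]\subseteq P^\ell$, it follows that $b_ib_j-b_jb_i\in\cI^3$. Reordering words now gives $\cI^\nu\subseteq\pi^\nu\cA+\cI^{\nu+1}$. Iterating, and using that $\cA$ is closed, we get $\cI^\nu\subseteq\pi^\nu\cA$. So every word in the $y_i$ lies in $\cA$, which proves the claim.

We also get $y_iy_j-y_jy_i\in\pi^{-2}\cI^3\subseteq\pi\cA$. Take $\Lambda_0=\cA w$ for any nonzero $w\in Y$.
\end{proof}

Let $f_0,\dots,f_{\ell-1}$ be the standard basis of $\kappa^\ell$. Define operators $D$ and $J$ by
\[
Df_j=f_{j+1},\quad Jf_j=0\quad(j<\ell-1),\qquad Df_{\ell-1}=0,\quad Jf_{\ell-1}=f_0.
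\]

\begin{proposition}\label{induced}
In the setting of Section \ref{wreath}, let $\varphi':U\to\Gamma$ be a homomorphism congruent to $\varphi$ modulo $\Gamma^{\ell^2}$. Let $\rho$ be as in Lemma \ref{lattice} with $m\geq2$, and put $\xi_0=0$. Then $\op{Ind}_U^\cG(\rho\circ\varphi')$ has a $\cG$-stable lattice $\Lambda$ on which
\begin{equation}\label{first}
g\equiv1+\pi\sum_{i=0}^d\chi_i(g)\,x_i\pmod{\pi\fm}\qquad(g\in\cG)
\end{equation}
for certain $x_i\in\op{End}(\Lambda/\fm\Lambda)$. Moreover $\Lambda/\fm\Lambda$ has a filtration stable under all the $x_i$, whose graded pieces are copies of $\kappa^\ell$ with
\[
x_i=D+\xi_i(1-J).
\]
\end{proposition}

\begin{proof}
Suppose first that $\varphi'=\varphi$. Identify $\bigoplus_jYe_j$ with $Y\otimes R$, where $R=\cO[z]/(z^\ell-1)$ and $e_j=z^j$. Let $\delta:R\to R$ be the linear map that sends $z^{\ell-1}$ to $1$ and the lower powers of $z$ to $0$. By \eqref{ti},
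\begin{equation}\label{tiop}
t_i=\rho(\gamma_i)\otimes z+\rho(\gamma_i)\big(\rho(\gamma_i)^{-\ell}-1\big)\otimes\delta .
\end{equation}
Let $R'$ be the $\cO$-span of the elements $f_j=((z-1)/\pi)^j$ for $0\leq j<\ell$. Then $R\subseteq R'\subseteq\pi^{1-\ell}R$. Put $\Lambda=\Lambda_0\otimes R'$.

Since $m\geq2$, we have $\ell\in\pi^\ell\cO$. The relation $z^\ell=1$ gives
\[
\Big(\frac{z-1}{\pi}\Big)^\ell=-\sum_{j=1}^{\ell-1}\binom{\ell}{j}\pi^{j-\ell}f_j\in\pi R'.
\]
So $(z-1)/\pi$ preserves $R'$ and reduces to $D$. The operator $\pi^{\ell-1}\delta$ preserves $R'$ and reduces to $J$. On $\Lambda_0$ we have $\rho(\gamma_i)^{-\ell}-1\equiv-\pi^\ell y_i^\ell\pmod{\pi^{\ell+1}}$. Substituting in \eqref{tiop}, with $y_0=0$, we find that $(t_i-1)/\pi$ preserves $\Lambda$ and reduces to
\[
x_i=1\otimes D+y_i\otimes1-y_i^\ell\otimes J .
\]
Thus $\cG$ acts trivially on $\Lambda/\pi\Lambda$, and $g\mapsto(g-1)/\pi\bmod\fm$ is a homomorphism. Evaluating it on the generators of $\cG$ gives \eqref{first}. By Lemma \ref{lattice}, the space $\Lambda_0/\fm\Lambda_0$ has a full flag on whose graded pieces $y_i$ acts as $\xi_i=\xi_i^\ell$. This gives the filtration.

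Now let $\varphi'$ be general. The action of any $g\in\cG$ changes by a diagonal matrix with entries in $\rho(\Gamma^{\ell^2})$. On $\Lambda_0$, the elements of $\rho(\Gamma)$ are congruent to $1$ modulo $\pi$. Hence those of $\rho(\Gamma^{\ell^2})$ are congruent to $1$ modulo $\pi^{\ell+1}$. Since $R\subseteq R'\subseteq\pi^{1-\ell}R$, such a diagonal matrix is congruent to $1$ modulo $\pi^2$ on $\Lambda$. So \eqref{first} still holds, with the same $x_i$.
\end{proof}

\section{Selmer groups and diophantine stability}\label{s3}

\subsection{Selmer groups in $\ell$-extensions}
Put $W=E[\ell]$, $T=T_\ell E$ and $V=T\otimes\Q_\ell$. At a place above $\ell$, let $W^-$, $T^-$ and $V^-$ be the unramified quotients of rank one, and let $W^+=\ker(W\to W^-)$.

Fix a finite set $\Sigma$ of rational primes containing $2$, $\ell$, the primes ramified in $k$, the primes below the bad places of $E$, and the primes $p$ for which $E[p]$ is reducible. This is possible by \cite{Serre72}, since (H1) excludes complex multiplication.

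For a number field $L\supseteq k$, let $X(L)=H^1_f(L,V)$. Its dimension is the corank of $\Sel_{\ell^\infty}(E/L)$, it contains $E(L)\otimes\Q_\ell$, and it satisfies Galois descent \cite{BK}. Its elements are locally trivial away from $\ell$. At $w\mid\ell$ they map to $H^1_f(L_w,V^-)$, which is zero.

\begin{definition}
A number field $K\supseteq k$ is \emph{admissible} if it is $\ell$-rational and lies in a Galois $\ell$-extension of $k$ unramified above $\Sigma\setminus\{\ell\}$. It is \emph{stable} if $X(K)=X(k)$.
\end{definition}

Admissible fields are totally complex. Hypotheses (H1)--(H3) hold over them. For (H1), this is because $\op{GL}_2(\F_\ell)$ has no nontrivial quotient that is an $\ell$-group. For (H2), it is because the character of $W^-$ has order prime to $\ell$.

\begin{lemma}\label{points}
Let $M/k$ be a finite Galois $\ell$-extension unramified above $\Sigma\setminus\{\ell\}$. If $L\subseteq M$ is stable, then $E(L)=E(k)$.
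\end{lemma}

\begin{proof}
We first show that $E(M)_{\op{tors}}=E(k)_{\op{tors}}$ and that this group has order prime to $\ell$. By (H1), $E(M)[\ell]=0$. If $p\notin\Sigma$ and $E(M)[p]\neq0$, then $E[p]\subseteq E(M)$ by irreducibility. Hence $\mu_p\subset M$, which is impossible because $[k(\mu_p):k]=p-1$ is even. If $p\in\Sigma\setminus\{\ell\}$, then $E(M)[p^\infty]$ generates an everywhere unramified Galois $\ell$-extension of $k$. This extension is trivial since $\ell$ does not divide the class number.

Now let $P\in E(L)$. Its class in $X(M)$ is Galois invariant, so $\sigma P-P$ is torsion for every $\sigma\in\Gal(M/k)$. Then $\sigma\mapsto\sigma P-P$ is a homomorphism from an $\ell$-group to $E(k)_{\op{tors}}$, and so it vanishes.
\end{proof}

For the rest of this section $K$ is admissible. Let $N$ be a finite $\F_\ell[\op{G}_K]$-module on which $\op{G}_K$ acts through an $\ell$-group. Define $\Sel(K,N)\subseteq H^1(K,W\otimes N)$ to be the group of classes that are unramified at all $v\nmid\ell$ and map to zero in $H^1(K_v,W^-\otimes N)$ at all $v\mid\ell$. We abbreviate
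\[
\Sel(K)=\Sel(K,\F_\ell),\qquad r(K)=\dim\Sel(K).
\]
For a finite set $P$ of primes not above $\ell$, a superscript $P$ means that we drop the conditions at $P$. A subscript $P$ means that we require local triviality at $P$.

The local conditions for $N$ and for its dual $N^\vee$ are exact annihilators under the Weil pairing and local duality. The Greenberg--Wiles formula \cite[(8.7.9)]{NSW} gives
\begin{equation}\label{wiles}
\dim\Sel^P(K,N)-\dim\Sel_P(K,N^\vee)=\sum_{q\in P}\dim H^0(K_q,W\otimes N^\vee).
\end{equation}
To see this, note that the global invariants vanish and that an unramified condition contributes zero. At $v\mid\ell$, hypothesis (H2) gives $H^0(K_v,W^-\otimes N)=0$ and $H^2(K_v,W^+\otimes N)=0$, so $v$ contributes $[K_v:\Q_\ell]\dim N$. These terms cancel against the complex places, each of which contributes $-2\dim N$.

Let $Q$ be a finite set of primes not above $\Sigma$. Let $\Lambda$ be an $\cO$-lattice on which $\cG_{K,Q}$ acts through a finite quotient $\Gal(L/K)$. Put
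\[
X(K,\Lambda)=\big(X(L)\otimes_{\Z_\ell}\Lambda\big)^{\Gal(L/K)}\subseteq H^1(K,V\otimes\Lambda).
\]
This does not depend on the choice of $L$.

\begin{lemma}\label{integral}
If $X(K,\Lambda)\neq0$, then there is a class $c\in H^1(K,T\otimes\Lambda)$ with nonzero image in $H^1(K,W\otimes\Lambda/\fm\Lambda)$ such that:
\begin{enumerate}[label=(\roman*)]
\item $c$ is unramified at all $v\nmid \ell$ outside $Q$, and is locally torsion at $Q$;
\item $c$ maps to zero in $H^1(K_v,T^-\otimes\Lambda)$ for all $v\mid\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Scale a nonzero element of $X(K,\Lambda)$ so that it is integral and not divisible by a uniformizer. The resulting class $c$ is locally torsion at all $v\nmid\ell$. Its image in $H^1(K_v,T^-\otimes\Lambda)$ is torsion for $v\mid\ell$. This last group is torsion-free by (H2), which gives (ii).

For $v\nmid\ell$ outside $Q$, with inertia group $I_v$, we have $H^1(I_v,T\otimes\Lambda)=H^1(I_v,T)\otimes\Lambda$. The torsion of $H^1(I_v,T)$ is the $\ell$-part of the geometric component group of the N\'eron model. It is trivial by (H3), since $\ell\geq5$. This gives (i).
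\end{proof}

\subsection{The choice of auxiliary primes}
Let $S$ be a finite set of places of $K$ containing those above $\Sigma$, such that the $S$-class group has order prime to $\ell$. Let $\op{G}_{K,S}$ be the Galois group of the maximal extension of $K$ unramified outside $S$. Fix cocycles $s_1,\dots,s_r:\op{G}_{K,S}\to W$ representing a basis of $\Sel(K)$. Identify $\mu_\ell$ with $\F_\ell$ as a group, and write $\langle\ ,\ \rangle$ for the Weil pairing.

The class of $s_a\cup s_b$ in $H^2(\op{G}_{K,S},\mu_\ell)$ is locally trivial, because the local conditions are isotropic. By the choice of $S$, this class is zero. So there are continuous cochains $h_{ab}:\op{G}_{K,S}\to\mu_\ell$ with
\[
dh_{ab}=s_a\cup s_b.
\]
The coboundary of $g\mapsto\langle s_a(g),s_b(g)\rangle$ is $s_b\cup s_a-s_a\cup s_b$. We may therefore take $h_{ba}=h_{ab}+\langle s_a,s_b\rangle$ for $a<b$. The matrix $h(g)=(h_{ab}(g))$ is then symmetric whenever all the $s_a(g)$ vanish.

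Since $H^1(\op{GL}_2(\F_\ell),W)=0$, the $s_a$ restrict to linearly independent equivariant homomorphisms $\op{G}_{K(W)}\to W$. As $W$ is absolutely irreducible, the homomorphism
\[
\eta=(s_1,\dots,s_r,\bar\rho):\op{G}_K\longrightarrow W^r\rtimes\op{GL}_2(\F_\ell)
\]
is surjective.

\begin{lemma}\label{cheb}
Let $S'\supseteq S$ be finite. Let $A/K$ be a finite elementary abelian $\ell$-extension, let $\alpha\in\Gal(A/K)$, and let $\beta\in W^r\rtimes\op{SL}_2(\F_\ell)$. There is a prime $q\notin S'$, unramified in $A$, with a Frobenius element $\sigma\in\op{G}_K$ such that:
\begin{enumerate}[label=(\roman*)]
\item $\sigma|_A=\alpha$ and $\eta(\sigma)=\beta$;
\item some character $\op{G}_K\to\F_\ell$ is ramified at $q$, unramified elsewhere, and locally trivial at $S'$.
\end{enumerate}
If $\beta=(0,-1)$, we can also prescribe $h(\sigma)$ to be any symmetric matrix.
\end{lemma}

\begin{proof}
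Let $A'$ be obtained from $K(\mu_\ell)$ by adjoining the $\ell$-th roots of the $S'$-units of $K$. The group $\Gal(K(\mu_\ell)/K)$ acts on $\Gal(A'/K(\mu_\ell))$ by the cyclotomic character, which is nontrivial by (H1). It acts trivially on $\Gal(A(\mu_\ell)/K(\mu_\ell))$. Hence $A'$ and $A(\mu_\ell)$ are linearly disjoint over $K(\mu_\ell)$. Their compositum is abelian over $K(\mu_\ell)$, while the group $\eta(\op{G}_{K(\mu_\ell)})=W^r\rtimes\op{SL}_2(\F_\ell)$ is perfect. So some $\sigma\in\op{G}_{A'}$ satisfies (i).

Suppose that $\beta=(0,-1)$, so that $h(\sigma)$ is symmetric. For $g,g'\in\op{G}_{K(W)}$, the commutator $u=gg'(g'g)^{-1}$ is trivial on $AA'$ and lies in $\ker\eta$. The equation for $dh_{ab}$ gives $h(u\sigma)=h(u)+h(\sigma)$ and
\[
h_{ab}(u)=\langle s_a(g'),s_b(g)\rangle-\langle s_a(g),s_b(g')\rangle .
\]
Fix $w,w'\in W$ with $\langle w',w\rangle=1$. Given $\lambda,\lambda'\in\F_\ell^r$, choose $g$ and $g'$ with $s_a(g)=\lambda_aw$ and $s_a(g')=\lambda'_aw'$. Then $h_{ab}(u)=\lambda'_a\lambda_b+\lambda_a\lambda'_b$. Matrices of this form span the symmetric matrices. Multiplying $\sigma$ by such commutators, we can therefore make $h(\sigma)$ any symmetric matrix.

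Apply the Chebotarev density theorem in a finite Galois extension through which all these data factor. We obtain a prime $q$ that splits completely in $A'$. Then $Nq\equiv1\pmod\ell$, and a character of order $\ell$ of the residue field at $q$ kills the $S'$-units. Since the $S'$-class group has order prime to $\ell$, this character extends to the $S'$-ray class group modulo $q$. Class field theory gives (ii).
\end{proof}

\subsection{A vanishing criterion}

\begin{proposition}\label{criterion}
Suppose that $d\leq r_2(K)$, and let $B_0,\dots,B_d$ be symmetric $r\times r$ matrices over $\F_\ell$, where $r=r(K)$. There are a primitive set $Q=\{q_0,\dots,q_d\}$ of primes not above $\Sigma$ and characters $\chi_0,\dots,\chi_d:\cG_{K,Q}\to\F_\ell$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item The character $\chi_i$ is ramified at $q_i$ and locally trivial at $q_j$ for $j\neq i$. Also $H^1(K_{q_i},W)=0$.
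\item Let $\Lambda$ be an $\cO$-lattice on which $\cG_{K,Q}$ acts through a finite quotient. Suppose that \eqref{first} holds for some $\pi\in\fm$ with $\ell\in\pi\fm$ and some $x_i\in\op{End}(\Lambda/\fm\Lambda)$. If
\[
\sum_{i=0}^dB_i\otimes x_i
\]
is injective on $\F_\ell^r\otimes\Lambda/\fm\Lambda$, then $X(K,\Lambda)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose linearly independent elements $\alpha_0,\dots,\alpha_d$ of $H_K$. We construct $q_i$, a Frobenius element $\sigma_i$, and $\chi_i$ successively by Lemma \ref{cheb}, with $S'=S\cup\{q_0,\dots,q_{i-1}\}$. We require that
\[
\eta(\sigma_i)=(0,-1),\qquad h(\sigma_i)=B_i,\qquad\chi_j(\sigma_i)=0\quad(j<i),
\]
and that $\sigma_i$ map to $\alpha_i$ in $H_K$. The last two requirements are compatible, because the $\chi_j$ are ramified at distinct primes not above $\ell$. The set $Q$ is primitive by Remark \ref{primitive}. Since $\sigma_i$ acts on the self-dual module $W$ by $-1$, all cohomology of $W$ over $K_{q_i}$ vanishes. This proves (i).

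The ramified character $\chi_i$ pairs nontrivially with the unramified classes in $H^1(K_{q_i},\mu_\ell)$. Rescale $\chi_i$ so that
\begin{equation}\label{normal}
\op{inv}_{q_i}(\chi_i\cup\psi)=\psi(\sigma_i)\in\F_\ell
\end{equation}
for every unramified homomorphism $\psi:\op{G}_{K_{q_i}}\to\mu_\ell$.

To prove (ii), suppose that $X(K,\Lambda)\neq0$, and let $c$ be as in Lemma \ref{integral}. We work with cochains on $\op{G}_{K,S\cup Q}$. Put $\overline\Lambda=\Lambda/\fm\Lambda$ and $\Lambda_1=\Lambda/\pi\fm\Lambda$. Both are $\F_\ell$-vector spaces.

The action on $\Lambda/\pi\Lambda$ is trivial. By Lemma \ref{integral} and part (i), the class $c\bmod\pi$ lies in $\Sel(K)\otimes\Lambda/\pi\Lambda$. So the image of $c$ in $H^1(K,W\otimes\Lambda_1)$ is represented by a cocycle
\begin{equation}\label{expand}
\sum_as_a\otimes v_a+\pi\varepsilon .
\end{equation}
Here the $v_a\in\Lambda_1$ have reductions $\bar v_a\in\overline\Lambda$ that are not all zero, and $\varepsilon$ is a cochain with values in $W\otimes\overline\Lambda$. By \eqref{first}, the cocycle condition says that
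\[
d\varepsilon=-\sum_{i,a}(\chi_i\cup s_a)\otimes x_i\bar v_a .
\]
Let $\lambda:\overline\Lambda\to\F_\ell$ be any $\F_\ell$-linear map. Put $\varepsilon_\lambda=(1\otimes\lambda)\varepsilon$ and $m_{ia}=\lambda(x_i\bar v_a)$. For each $b$, consider the $2$-cochain
\[
\omega_b=\varepsilon_\lambda\cup s_b-\sum_{i,a}m_{ia}\,\chi_i\cup h_{ab}.
\]
It is a cocycle with values in $\mu_\ell$, since $d(\chi_i\cup h_{ab})=-\chi_i\cup s_a\cup s_b$. We compute its local invariants.

Let $v\in S$. All the $\chi_i$ vanish on $\op{G}_{K_v}$, so $\Lambda_1$ is a trivial $\op{G}_{K_v}$-module. Thus $W\otimes\Lambda_1$ is locally a direct sum of copies of $W$. In \eqref{expand}, both the whole cocycle and the first sum satisfy the local condition at $v$. Hence $\varepsilon_\lambda$ restricts to a cocycle satisfying this condition. Locally $\omega_b=\varepsilon_\lambda\cup s_b$, so $\op{inv}_v\omega_b=0$ by isotropy.

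Now consider $q_i$, and use the decomposition group containing $\sigma_i$. On it the cocycles $s_a$ vanish identically, since they are unramified and vanish at $\sigma_i$. Therefore $h_{ab}$ restricts to an unramified homomorphism. The characters $\chi_j$ with $j\neq i$ also vanish there. By \eqref{normal},
\[
\op{inv}_{q_i}\omega_b=-\sum_am_{ia}(B_i)_{ab}.
\]

The invariants at the other places vanish, and the sum of all invariants is zero. Since $\lambda$ was arbitrary, we conclude that $\sum_{i,a}(B_i)_{ab}\,x_i\bar v_a=0$ for every $b$. So the nonzero vector $(\bar v_a)_a$ is killed by $\sum_iB_i\otimes x_i$, a contradiction.
\end{proof}

\subsection{Enlarging the Selmer group}
Call a family of symmetric $r\times r$ matrices over $\F_\ell$ \emph{anisotropic} if every linear combination with coefficients in $\F_\ell$, not all zero, is invertible. An anisotropic family with $d+1$ members exists if $r\geq d+1$. Indeed, take the forms $(x,y)\mapsto\op{Tr}(\alpha xy)$ on $\F_{\ell^r}$, for $d+1$ linearly independent values of $\alpha$. If $r=0$, the condition is vacuous.

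\begin{lemma}\label{double}
Let $K$ be admissible and stable, with $r(K)\neq1$. Then $K$ has an admissible stable extension $L$ of degree $\ell^2$ with $r(L)\geq2r(K)$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{criterion} to an anisotropic pair $B_0,B_1$. Let $L$ be the field cut out by $\chi_0$ and $\chi_1$, and put $\Delta=\Gal(L/K)\simeq\F_\ell^2$. The field $L$ is admissible by Proposition \ref{free}. A nontrivial character of $\Delta$ has the form $\zeta_\ell^{a_0\chi_0+a_1\chi_1}$. It satisfies \eqref{first} with $\pi=\zeta_\ell-1$ and $x_i=a_i$. Since $a_0B_0+a_1B_1$ is invertible, we get $X(L)=X(K)$.

Let $I$ be the augmentation ideal of $\F_\ell[\Delta]$, and put $N=\F_\ell[\Delta]/I^2$. There are inclusions
\[
\F_\ell^2\simeq I/I^2\subset N,\qquad N^\vee\subset\F_\ell[\Delta].
\]
They induce injections on Selmer groups, since $H^0(L,W)=0$. Shapiro's lemma gives $\Sel(K,\F_\ell[\Delta])=\Sel(L)$. Here we use that the local cohomology vanishes at the ramified primes $q_0$ and $q_1$. By \eqref{wiles} with $P=\emptyset$,
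\[
r(L)\geq\dim\Sel(K,N^\vee)=\dim\Sel(K,N)\geq2r(K).\qedhere
\]
\end{proof}

When $r(K)=1$ there is no anisotropic pair. In this case we use primes that are not silent, following the method of \cite{MR}.

\begin{lemma}\label{one}
Let $K$ be admissible and stable, with $r(K)=1$. Then $K$ has an admissible stable extension $L$ of degree $\ell$ with $r(L)\geq3$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{cheb} twice. We obtain primes $q_1,q_2\notin S$, with Frobenius elements $\sigma_1,\sigma_2$ that are independent in $H_K$, and characters $\chi_i$ ramified exactly at $q_i$, such that:
\begin{itemize}
\item $\bar\rho(\sigma_1)\neq1$ is unipotent and $s_1(\sigma_1)\notin(\sigma_1-1)W$;
\item $\bar\rho(\sigma_2)=1$, $\chi_1(\sigma_2)=1$, and $\chi_2$ is locally trivial at $q_1$.
\end{itemize}
The set $Q=\{q_1,q_2\}$ is primitive. Choose $\tau_2$ in the inertia group at $q_2$ with $\chi_2(\tau_2)=1$. Adjust $\sigma_2$ by a power of $\tau_2$ so that $\chi_2(\sigma_2)=0$.

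The class $s_1$ is locally nontrivial at $q_1$, so $\Sel_{\{q_1\}}(K)=0$. By \eqref{wiles}, the group $\Sel^{\{q_1\}}(K)$ is spanned by $s_1$. Let $Z\subseteq\Sel^Q(K)$ consist of the classes whose restriction at $q_1$ lies in $\chi_1\cup H^0(K_{q_1},W)$. Nonzero local classes of this form are ramified, so $s_1\notin Z$. Therefore the map $u\mapsto u(\tau_2)\in W$ is injective on $Z$.

For $a\in\F_\ell^\times$, put $\chi=\chi_2+a\chi_1$, and let $L_a$ be the field cut out by $\chi$. Suppose that $L_a$ is not stable. The nontrivial characters of $\Gal(L_a/K)$ are conjugate over $\Q_\ell$, so Lemma \ref{integral} applies to $\Lambda=\Z_\ell[\zeta_\ell]$ with action $\zeta_\ell^\chi$. It gives a class $c$ whose reduction $u$ is a nonzero element of $\Sel^Q(K)$.

At $q_i$ the class $c$ is torsion, so it is the coboundary of an invariant element of $(V/T)\otimes\Lambda$. Inertia acts through the scalar $\zeta_\ell$, so this element is $(\zeta_\ell-1)^{-1}w_i$ for some $w_i\in H^0(K_{q_i},W)$. Since $(\zeta_\ell-1)^2$ divides $\ell$, its coboundary reduces to $\chi\cup w_i$. Thus $u\in Z$ and
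\[
u(\sigma_2)=a\,u(\tau_2).
\]
In other words, $a$ is an eigenvalue of the linear map $u(\tau_2)\mapsto u(\sigma_2)$, which is defined on a subspace of $W$. Eigenvectors for distinct eigenvalues are linearly independent, so this happens for at most two values of $a$. As $\ell\geq5$, some $L=L_a$ is stable. It is admissible by Proposition \ref{free}.

Finally, $L/K$ is ramified at both $q_i$, and $W$ is unramified there. So every class in $H^1(K,W)$ becomes unramified over $L$ at the primes above $Q$. Restriction thus embeds $\Sel^Q(K)$ in $\Sel(L)$. By \eqref{wiles}, $\dim\Sel^Q(K)\geq1+2$.
\end{proof}

\begin{proposition}\label{base}
For every $d\geq1$ there is an admissible stable field $K_0$ with $r_2(K_0)\geq d$ such that either $r(K_0)=0$ or $r(K_0)\geq d+1$.
\end{proposition}

\begin{proof}
Start from $k$, and repeatedly apply whichever of Lemmas \ref{double} and \ref{one} is available. The degrees tend to infinity. If $r$ is ever nonzero, then it is at least $2$ after the next step, and it at least doubles at each later step.
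\end{proof}

\section{Stable Lie extensions and their density}\label{s4}

\subsection{Powerful groups}

\begin{proof}[Proof of Theorem \ref{main}]
Take $K_0$ as in Proposition \ref{base}, and put $r=r(K_0)$. Choose an anisotropic family $B,B_1,\dots,B_d$ of symmetric $r\times r$ matrices, and set
\[
B_0=B-B_1-\dots-B_d.
\]
Apply Proposition \ref{criterion} over $K_0$ to $B_0,\dots,B_d$. Let $K$ be the cyclic extension of $K_0$ cut out by $\chi_0+\dots+\chi_d$. It does not depend on $\Gamma$. By Proposition \ref{free}, the group $\cG_K$ is free of rank $n=\ell\,r_2(K_0)+1>d$.

Given $\Gamma$, let $\varphi$ be the surjection of Lemma \ref{unram}, and let $\varphi'\equiv\varphi$ modulo $\Gamma^{\ell^2}$. Then $\varphi'$ is surjective, because $\Gamma^{\ell^2}$ lies in the Frattini subgroup. Let $F$ be the fixed field of its kernel, and let $L/K$ be a finite Galois subextension of $F/K$. We show that $L$ is stable.

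Let $\rho$ be an absolutely irreducible representation of $\Gal(L/K)$, viewed as a representation of $\Gamma$. By Frobenius reciprocity and Galois descent,
\begin{equation}\label{frob}
\big(X(L)\otimes\rho\big)^{\Gal(L/K)}\simeq X(K_0,\Lambda),
\end{equation}
where $\Lambda$ is any $\cG$-stable lattice in $\op{Ind}_U^\cG(\rho\circ\varphi')$. For $\xi\in\F_\ell^d$, write $B_\xi=\sum_{i=1}^d\xi_iB_i$.

\medskip
\noindent\textbf{Case 1: $\rho$ is trivial on $\Gamma^\ell$.} Since $\Gamma$ is powerful, $\rho$ is a character, say $\rho(\gamma_i)=\zeta_\ell^{\xi_i}$. Also $\rho\circ\varphi'=\rho\circ\varphi$. Put $\xi_0=0$. By \eqref{ti}, the induced representation is the sum over $j\in\F_\ell$ of the characters
\[
g\longmapsto\zeta_\ell^{\sum_i(j+\xi_i)\chi_i(g)}.
\]
For the $j$-th character, the operator in Proposition \ref{criterion} is $jB+B_\xi$. It is invertible unless $j=0$ and $\xi=0$. Hence \eqref{frob} vanishes for $\rho\neq1$. Taking $\rho=1$ shows that $X(K)=X(K_0)$.

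\medskip
\noindent\textbf{Case 2: $\rho$ is nontrivial on $\Gamma^\ell$.} Take $\Lambda$, $\pi$ and $\xi\neq0$ as in Proposition \ref{induced}, and note that $\ell\in\pi\fm$. By Proposition \ref{criterion}, it is enough to show that $\sum_iB_i\otimes x_i$ is injective on each graded piece $\F_\ell^r\otimes\kappa^\ell$. There it equals
\[
B\otimes D+B_\xi\otimes(1-J).
\]
Put $C=B^{-1}B_\xi$, and let $\sum_ju_j\otimes f_j$ lie in the kernel, with $u_j\in\kappa^r$. Comparing the coefficients of the $f_j$ gives
\[
u_{j-1}=-Cu_j\quad(1\leq j\leq\ell-1),\qquad Cu_0=Cu_{\ell-1}.
\]
As $\ell$ is odd, $u_0=C^{\ell-1}u_{\ell-1}$. Therefore
\[
0=(C^\ell-C)\,u_{\ell-1}=\prod_{a\in\F_\ell}(C-a)\,u_{\ell-1}.
\]
Each factor $C-a=B^{-1}(B_\xi-aB)$ is invertible, because $\xi\neq0$ and the family is anisotropic. So $u_{\ell-1}=0$, and then all the $u_j$ vanish. Thus \eqref{frob} is zero.

\medskip
We conclude that $X(L)=X(K)=X(K_0)=X(k)$. Every number field between $k$ and $F$ lies in such an $L$, which proves (ii). The Galois closure of $L$ over $k$ is an $\ell$-extension unramified above $\Sigma\setminus\{\ell\}$. Lemma \ref{points} now gives $E(L)=E(k)$, which proves (i).
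\end{proof}

\begin{remark}
A powerful group with $d$ generators has $[\Gamma:\Gamma^{\ell^2}]\leq\ell^{2d}$. This gives the lower bound $\ell^{-2dn}$ for the measure of the set of homomorphisms $\varphi'$. If $\Gamma$ is infinite, they cut out uncountably many fields. Indeed, choose $d$ members of a basis of $\cG_K$ whose images generate $\Gamma$. Keep $\varphi'$ fixed on these and vary it on one further member. Distinct choices then have distinct kernels.
\end{remark}

\subsection{Lie algebras and nilpotent groups}

\begin{proof}[Proof of Corollary \ref{cor}]
Take $k=\Q(i)$. Hypothesis (H1) holds for all large $\ell$ by Serre's open image theorem \cite{Serre72}, and (H3) clearly holds for all large $\ell$. For a prime $\ell\geq7$ of good reduction, (H2) holds as soon as $a_\ell(E)\notin\{0,1,-1\}$. This follows from the Hasse bound and the congruence $\#\widetilde E(\F_{\ell^2})\equiv1-a_\ell(E)^2\pmod\ell$. The excluded primes have density zero \cite{Serre81}.

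A finite dimensional Lie algebra over $\Q_\ell$ contains a full $\Z_\ell$-lattice $\mathfrak L$ with $[\mathfrak L,\mathfrak L]\subseteq\ell\mathfrak L$. The Campbell--Hausdorff formula makes $\mathfrak L$ a uniform pro-$\ell$ group with the given Lie algebra \cite[Theorems 9.8 and 9.10]{DDMS}. Uniform groups are powerful, so Theorem \ref{main} gives (i).

For (ii), let $G$ be a pro-$\ell$ group with $e$ generators that is nilpotent of class $c$. Let $\bigoplus_{j=1}^c\mathfrak n_j$ be the free nilpotent Lie algebra of class $c$ over $\Z_\ell$ on $e$ generators, with its natural grading. The lattice
\[
\mathfrak L=\bigoplus_{j=1}^c\ell^{1-j}\mathfrak n_j
\]
satisfies $[\mathfrak L,\mathfrak L]\subseteq\ell\mathfrak L$, so it defines a uniform group $\Gamma$ of class at most $c$.

Let $\Gamma_1$ be the closed subgroup generated by the $e$ generators. It is open, since they generate the Lie algebra $\mathfrak L\otimes\Q_\ell$. It is also a quotient of the free nilpotent pro-$\ell$ group of class $c$ on $e$ generators. That group is torsion-free and has the same dimension as $\Gamma_1$, so the quotient map is an isomorphism. Hence $G\simeq\Gamma_1/\Gamma_2$ for some closed normal subgroup $\Gamma_2$ of $\Gamma_1$.

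Let $F'$ be a $\Gamma$-extension given by Theorem \ref{main}. Then the fixed field of $\Gamma_2$ in $F'$ is the required $G$-extension of the fixed field of $\Gamma_1$.
\end{proof}

\end{document}
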